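\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Generic rigidity of polytopes in all dimensions]{Generic rigidity of polytopes with edge length and coplanarity constraints in all dimensions}
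\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider deformations of a polytope that keep all edge lengths fixed and all facets flat. Himmelmann, Schulze and Winter proved that convex polytopes are generically rigid in this sense in dimension three, and conjectured the same for every $d\ge3$. We prove this conjecture, and also their stronger conjecture that a generic projective image of any convex polytope is first-order rigid. In fact, if the polar of the polytope is translated along any line, only finitely many of the resulting polytopes are first-order flexible. A second argument removes convexity: almost every projective image of a non-degenerate realization is rigid. It also shows that a convex polytope with rationally independent edge lengths is rigid.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polytope whose edges are rigid bars, and whose facets must stay flat but may otherwise change shape. Convexity does not make such a structure rigid: a cube can be sheared, and every zonotope has a flex. Himmelmann, Schulze and Winter showed that in dimension three this is the exception, because a generic realization of any combinatorial type is first-order rigid \cite[Theorem 1.2]{HSW}. They conjectured the same for all $d\ge3$ \cite[Conjecture 1.1]{HSW}, and the case $d\ge4$ is still recorded as open in the sequel \cite{AWZ}. We settle it.

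\begin{theorem}\label{thm:generic}
For every $d\ge3$, every combinatorial type of convex $d$-polytope is generically first-order rigid.
\end{theorem}

The word ``generically'' has the same meaning as in \cite{HSW}, see Definition~\ref{def:generic}.

The proof in \cite{HSW} uses the large supply of realizations that Tutte embeddings provide. In higher dimensions there is no such supply, and projective transformations may be the only way to deform a polytope. This is the reason for the stronger \cite[Conjecture 6.1]{HSW}, left open there even for $d=3$: a generic projective image of \emph{any} convex polytope is first-order rigid. Our main result proves this, and shows that a single parameter is enough.

For $c\in\RR^d$ put
\[
\pi_c(x):=\frac{x}{1+\ip cx},\qquad P_c:=\pi_c(P).
\]
A projective transformation is \emph{admissible} for a convex polytope $P$ if it sends no point of $P$ to infinity. If $0$ is an interior point of $P$ and $\pi_c$ is admissible, then $P_c$ is the polytope whose polar is $P^\circ+c$. Let $m(P)$ be the dimension of the space of first-order motions of the edge graph of $P$, viewed as a bar-joint framework, modulo the trivial ones.

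\begin{theorem}\label{thm:main}
Let $P\subset\RR^d$, $d\ge3$, be a convex polytope with $0$ in its interior.
\begin{enumerate}
\item[(i)] For every $c\ne0$ there are at most $2m(P)$ values of $t$ for which $\pi_{tc}$ is admissible and $P_{tc}$ is first-order flexible.
\item[(ii)] The admissible projective transformations $T$ for which $T(P)$ is first-order flexible lie in a proper algebraic subset of $\GL_{d+1}(\RR)$.
\end{enumerate}
\end{theorem}

Like its predecessor, Theorem~\ref{thm:generic} concerns realizations in the Zariski closure of the convex ones. For rigidity under continuous motions we can drop this hypothesis too. Call a realization \emph{proper} if every face spans an affine subspace of the correct dimension and different faces span different subspaces. Proper realizations may be non-convex and may intersect themselves.

\begin{theorem}\label{thm:nonconvex}
Let $P$ be a proper realization of the combinatorial type of a convex $d$-polytope, $d\ge3$.
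\begin{enumerate}
\item[(i)] Almost every projective image of $P$ is rigid.
\item[(ii)] If $P$ is convex and has no parallel edges, then almost every affine image of $P$ is rigid.
\item[(iii)] If $P$ is convex and its edge lengths are linearly independent over $\QQ$, then $P$ is rigid.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:earlier}
Table~\ref{tab:comparison} compares these statements with earlier ones. The proofs build on three lines of work.
\begin{itemize}
\item The \emph{Darboux--Sauer correspondence} and the \emph{infinitesimal Pogorelov maps} carry first-order motions of a bar-joint framework to its projective and non-Euclidean images, see \cite{Iz09}. They do not preserve coplanarity constraints, and this failure is what we exploit.
\item The \emph{Izmestiev matrix} \cite{Iz10} was used by Pachyli, Prosanov and Winter \cite{PPW} to prove prestress stability of coned polytope frameworks, through the weak stress-flex conjecture of \cite{CGTW}. Winter \cite{Wi} used it to give a short proof of the infinitesimal Stoker conjecture. Lemma~\ref{lem:flat} below extends the stress-flex identity, and we use the signature of the matrix in the way these papers do.
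\item Gaifullin and Ignashchenko \cite{GI} combined the \emph{Schl\"afli formula} with analytic continuation to show that Dehn invariants are constant along flexes. Alexandrov \cite{Al} deduced that triangulated polyhedra with rationally independent edge lengths are rigid. Theorem~\ref{thm:nonconvex} adapts this method to faces that can deform.
\end{itemize}
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $d$ & types & realizations & generic choice of & rigidity\\ \hline
Gluck \cite{Gl} & $3$ & simplicial & all & realization & first-order\\
\cite{HSW} & $3$ & all & Zariski convex & realization & first-order\\
Thm.~\ref{thm:generic} & $\ge3$ & all & Zariski convex & realization & first-order\\
Thm.~\ref{thm:main}(i) & $\ge3$ & all & convex & one number & first-order\\
Thm.~\ref{thm:nonconvex}(i) & $\ge3$ & all & proper & projective map & continuous\\ \hline
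\end{tabular}
\medskip
\caption{Generic rigidity theorems for polytopes.}
\label{tab:comparison}
\end{table}

\subsection{Structure of the paper}
Sections~\ref{sec:real} and~\ref{sec:rigidity} fix the terminology. Section~\ref{sec:generic} proves Theorems~\ref{thm:generic} and~\ref{thm:main}, directly in every dimension and without using the result of \cite{HSW}. Section~\ref{sec:nonconvex} is independent of it and proves Theorem~\ref{thm:nonconvex}. Section~\ref{sec:outlook} treats spherical and hyperbolic polytopes and discusses what cannot be improved.

\section{Combinatorial types and their realizations}\label{sec:real}

We fix the combinatorial type $\cP$ of a convex $d$-polytope, $d\ge3$, with vertex set $V$, edge set $E$ and facet set $F$. Faces are identified with their vertex sets. As in \cite{HSW}, a \emph{realization} consists of points $p_i\in\RR^d$, $i\in V$, and unit vectors $n_\sigma$, $\sigma\in F$, with
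\[
\ip{p_j-p_i}{n_\sigma}=0\quad\text{for all } i,j\in\sigma .
\]
The realizations form a real algebraic set $\real(\cP)$. A realization is \emph{convex} if $\ip{p_j-p_i}{n_\sigma}<0$ for $i\in\sigma$, $j\notin\sigma$. It is \emph{Zariski convex} if it lies in the Zariski closure of the set of convex realizations.

For a face $G$ write $\aff G$ for the affine hull of $\{p_i: i\in G\}$. A realization is \emph{proper} if $\dim\aff G=\dim G$ for all faces $G$, including $\cP$ itself, and the subspaces $\aff G$ are pairwise distinct. Convex realizations are proper.

Properness is an open condition in $\real(\cP)$. Indeed, in a proper realization the hull of a $j$-face $G$, $j\le d-2$, is the intersection of the hulls of any two $(j+1)$-faces containing it. By downward induction it is the intersection of the hyperplanes of all facets containing $G$, so their normals have rank $d-j$. Hence $\dim\aff G$ can neither rise nor drop under a small perturbation, and distinct hulls stay distinct.

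\section{Rigidity and first-order rigidity}\label{sec:rigidity}

A realization $P$ is \emph{rigid} if every continuous path in $\real(\cP)$ that starts at $P$ and has constant edge lengths keeps all distances between vertices constant.

\subsection{First-order theory}
A \emph{first-order motion} is a solution $(\dot p,\dot n)$ of
\begin{gather*}
\ip{p_i-p_j}{\dot p_i-\dot p_j}=0\quad(ij\in E),\qquad \ip{n_\sigma}{\dot n_\sigma}=0\quad(\sigma\in F),\\
\ip{p_i-p_j}{\dot n_\sigma}+\ip{\dot p_i-\dot p_j}{n_\sigma}=0\quad(i,j\in\sigma).
\end{gather*}
The matrix of this system is the \emph{rigidity matrix}. The motions $\dot p_i=Sp_i+b$, $\dot n_\sigma=Sn_\sigma$ with $S$ skew-symmetric are \emph{trivial}. A realization with no other first-order motions is \emph{first-order rigid}, and otherwise \emph{first-order flexible}. A first-order rigid polytope is rigid \cite{HSW,AWZ}.

\begin{definition}[{\cite[Section 5.3]{HSW}}]\label{def:generic}
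A realization is \emph{generic} if no realization that shares an irreducible component of $\real(\cP)$ with it has a rigidity matrix of larger rank. The type $\cP$ is \emph{generically first-order rigid} if all its generic Zariski convex realizations are first-order rigid.
\end{definition}

\subsection{Separating the two constraints}
Let $P$ be convex. A map $u\colon V\to\RR^d$ is a \emph{skeleton motion} if $\ip{p_i-p_j}{u_i-u_j}=0$ for all $ij\in E$. It is \emph{trivial} if this holds for all pairs $i,j$, or equivalently if $u_i=Sp_i+b$ with $S$ skew-symmetric. Thus $m(P)$ is the dimension of the space of skeleton motions modulo trivial ones.

A function $k\colon\sigma\to\RR$ on a facet is \emph{affine} if $k_i$ is an affine function of $p_i$. A vector $k\in\RR^V$ is \emph{facetwise affine} if it is affine on each facet. A map $w\colon V\to\RR^d$ is \emph{flat} if $i\mapsto\ip{n_\sigma}{w_i}$ is affine on $\sigma$ for each facet $\sigma$. None of these notions changes when $P$ is translated.

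The equations involving $\dot n$ are solvable exactly when $\dot p$ is flat, and then the solution is unique. So \emph{the first-order motions of $P$ are the flat skeleton motions.}

\section{Generic rigidity in all dimensions}\label{sec:generic}

In this section $P$ is a convex polytope with $0$ in its interior. We write the hyperplane of the facet $\sigma$ as $\ip{a_\sigma}{x}=1$. Since it misses the origin, every affine function on $\sigma$ has the form $i\mapsto\ip{b_\sigma}{p_i}$ for some $b_\sigma\in\RR^d$.

The \emph{radial part} of a skeleton motion $u$ is the vector $f\in\RR^V$ with $f_i:=\ip{u_i}{p_i}$. The edge constraints then read
\begin{equation}\label{eq:edge}
\ip{u_i}{p_j}+\ip{u_j}{p_i}=f_i+f_j\qquad\text{whenever $i=j$ or $ij\in E$}.
\end{equation}
We call $u$ \emph{tangential} if $f=0$.

\subsection{Overview of this section}
The proof of Theorem~\ref{thm:main} has four steps.
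\begin{enumerate}
\item We rewrite the first-order motions of $P_{tc}$ as skeleton motions of $P$ that satisfy linear conditions depending polynomially on $t$.
\item These conditions make sense for all real $t$, and it suffices to find one $t$ for which they have only trivial solutions. We let $t\to\infty$. This is far outside the admissible range, since the hyperplane sent to infinity then cuts through $P$.
\item In the limit the conditions force the motion to be tangential.
\item The next order of the conditions, together with the signature of the Izmestiev matrix, forces it to be a rotation.
\end{enumerate}
After recalling the matrix we give the full proof in Section~\ref{sec:proof}, up to three lemmas that are proved in Sections~\ref{sec:radial}--\ref{sec:rotation}. Theorem~\ref{thm:generic} is deduced in Section~\ref{sec:deduce}.

\subsection{The Izmestiev matrix}
For $h\in\RR^V$ near $\one=(1,\dots,1)$ let
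\[
K(h):=\{y\in\RR^d:\ip{p_i}{y}\le h_i\text{ for all }i\in V\},\qquad \nu(h):=\vol K(h).
\]
Then $K:=K(\one)$ is the polar of $P$. Its vertices are the $a_\sigma$. Its facets $K_i$ correspond to the vertices of $P$, and its ridges $K_{ij}=K_i\cap K_j$ to the edges.

\begin{theorem}[{Izmestiev \cite[Theorem 2.4 and Appendix]{Iz10}}]\label{thm:Iz}
The function $\nu$ is twice continuously differentiable near $\one$. Its Hessian $M(h)$ has the off-diagonal entries
\[
M(h)_{ij}=\vol_{d-2}\big(K_i(h)\cap K_j(h)\big)\big/\|p_i\wedge p_j\|
\]
if the facets $K_i(h)$ and $K_j(h)$ are adjacent, and $0$ otherwise. It has exactly one positive eigenvalue, counted with multiplicity, and its kernel consists of the vectors $(\ip b{p_i})_{i\in V}$ with $b\in\RR^d$.
\end{theorem}

The \emph{Izmestiev matrix} of $P$ is $M:=M(\one)$. We say that a matrix is \emph{supported on the graph} if its entries vanish unless $i=j$ or $ij\in E$. This holds for $M$. The relations $\sum_jM_{ij}p_j=0$ determine the diagonal of $M$, so $M$ changes continuously under small translations of $P$.

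Since $\nu$ is homogeneous of degree $d$, we have
\begin{equation}\label{eq:euler}
M(h)h=(d-1)\nabla\nu(h)
\end{equation}
and $\one^\top M\one=d(d-1)\vol K>0$. As there is only one positive eigenvalue,
\begin{equation}\label{eq:signature}
\one^\top Mx=0\quad\Longrightarrow\quad x^\top Mx\le0,\ \text{ with equality only if }x\in\ker M .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We need the following three lemmas.

\begin{lemma}\label{lem:radial}
If $f$ is the radial part of a skeleton motion and $k$ is facetwise affine, then $f^\top Mk=0$.
\end{lemma}

\begin{lemma}\label{lem:flat}
If $u$ is a tangential skeleton motion and $w$ is flat, then
\[
\sum_{i,j}M_{ij}\ip{u_i}{w_j}=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:rotation}
Let $u$ be a tangential skeleton motion of the form $u_i=Ap_i+g_ic$, with a matrix $A$, a vector $c\ne0$ and numbers $g_i$. Then $u_i=Sp_i$ for a skew-symmetric matrix $S$.
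\end{lemma}

For constant $w$, Lemma~\ref{lem:flat} is the stress-flex identity of \cite{PPW}. Together the lemmas give steps (3) and (4) of the overview, in the following form.

\begin{proposition}\label{prop:core}
Let $B$ be a positive semidefinite symmetric $d\times d$ matrix of rank at least $d-1$. There is $\delta>0$ with the following property. If $\|z\|<\delta$ and $0<|\mu|<\delta$, then a skeleton motion $u$ is trivial if and only if the map
\begin{equation}\label{eq:w}
w_i:=\ip{u_i}{p_i-z}\,(p_i-z)+\mu Bu_i
\end{equation}
is flat.
\end{proposition}

\begin{proof}
If $u$ is trivial, then $u_i$ and $\ip{u_i}{p_i-z}$ are affine functions of $p_i$. Since $\ip{a_\sigma}{p_i-z}$ is constant on $\sigma$, the map $w$ is flat.

Suppose that the converse fails for every $\delta$. Then there are $z_n\to0$, non-zero $\mu_n\to0$ and non-trivial skeleton motions $u^n$ for which the maps $w^n$ given by \eqref{eq:w} are flat. Put $f^n_i:=\ip{u^n_i}{p_i-z_n}$. This is the radial part of $u^n$ for the polytope $P-z_n$.

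We are free to add trivial motions to $u^n$. Fix a set $I$ of $d$ vertices whose positions are linearly independent. For large $n$, adding a translation makes $f^n$ vanish on $I$. Adding a rotation $S(p_i-z_n)$ does not change $f^n$, so we can also make $u^n$ orthogonal to all such rotations in $(\RR^d)^V$. Scale $u^n$ to norm one and pass to a convergent subsequence. The limit $u$ is a non-zero skeleton motion that is orthogonal to all rotations $(Sp_i)_{i\in V}$.

\smallskip
\emph{Step 1: the sequence $f^n/\mu_n$ is bounded.}
Otherwise, along a subsequence, $\mu_n/\|f^n\|\to0$ and $f^n/\|f^n\|\to k$, where $k\ne0$ vanishes on $I$. The flat maps form a linear space, so the limit $(k_ip_i)_{i\in V}$ of $w^n/\|f^n\|$ is flat. This says that $k$ is facetwise affine. So is $\one$. Let $M_n$ be the Izmestiev matrix of $P-z_n$. Lemma~\ref{lem:radial} gives
\[
(f^n)^\top M_n\one=(f^n)^\top M_nk=0 .
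\]
Dividing by $\|f^n\|$ and passing to the limit, we get $k^\top M\one=k^\top Mk=0$. By \eqref{eq:signature}, $k_i=\ip b{p_i}$ for some $b$. Since $k$ vanishes on $I$, it is zero, a contradiction.

\smallskip
\emph{Step 2: the limit is a rotation.}
By Step 1, $f^n\to0$, so $u$ is tangential. We may also assume that $f^n/\mu_n\to\eta\in\RR^V$. Then the limit $\eta_jp_j+Bu_j$ of $w^n_j/\mu_n$ is flat, and Lemma~\ref{lem:flat} yields
\[
\sum_j\eta_j\sum_iM_{ij}\ip{u_i}{p_j}+\sum_{i,j}M_{ij}\ip{u_i}{Bu_j}=0 .
\]
The first term vanishes, because by \eqref{eq:edge} its inner sum is $-\ip{u_j}{\sum_iM_{ij}p_i}=0$. Write $B=\sum_re_re_r^\top$ with linearly independent vectors $e_r$, and define $x^r\in\RR^V$ by $x^r_i:=\ip{u_i}{e_r}$. What remains is
\[
\sum_r(x^r)^\top Mx^r=0 .
\]
Lemma~\ref{lem:flat}, applied to the constant map $e_r$, gives $\one^\top Mx^r=0$. By \eqref{eq:signature} every $x^r$ therefore lies in $\ker M$, that is, $\ip{u_i}{e_r}$ is a linear function of $p_i$. The $e_r$ span a subspace of codimension at most one, so $u$ has the form required in Lemma~\ref{lem:rotation}. Hence $u$ is a rotation. But $u$ is non-zero and orthogonal to all rotations, a contradiction.
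\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume $\|c\|=1$. Suppose first that $\pi_{tc}$ is admissible. Put $\lambda_i:=1+t\ip c{p_i}>0$. The polytope $P_{tc}$ has vertices $q_i=p_i/\lambda_i$ and facet hyperplanes $\ip{a_\sigma+tc}{x}=1$. The Darboux--Sauer correspondence is
\[
\dot q_i:=\frac{u_i+tf_ic}{\lambda_i},\qquad f_i=\ip{u_i}{p_i}.
\]
It is a bijection $u\mapsto\dot q$, since $\det(\mathrm{Id}+tc\,p_i^\top)=\lambda_i$. For all $i,j\in V$ we have $\lambda_i\ip{\dot q_i}{p_j}=\ip{u_i}{p_j}+(\lambda_j-1)f_i$. This gives $\ip{\dot q_i}{q_i-q_j}=\ip{u_i}{p_i-p_j}/(\lambda_i\lambda_j)$, and so
\begin{equation}\label{eq:DS}
\ip{q_i-q_j}{\dot q_i-\dot q_j}=\frac{\ip{p_i-p_j}{u_i-u_j}}{\lambda_i\lambda_j}.
\end{equation}
Thus $\dot q$ is a skeleton motion of $P_{tc}$ exactly when $u$ is one of $P$, and trivial motions correspond to trivial motions. Moreover, $\dot q$ is flat for $P_{tc}$ exactly when $\ip{a_\sigma+tc}{\dot q_i}$ is a linear function of $q_i$ on each facet $\sigma$. After multiplication by $\lambda_i$ this becomes a condition on $P$:
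\begin{equation}\label{eq:Ct}
i\mapsto\ip{a_\sigma+tc}{u_i+tf_ic}\quad\text{is affine on $\sigma$, for every $\sigma\in F$.}
\end{equation}

Now let $t$ be any real number. Trivial skeleton motions satisfy \eqref{eq:Ct}. So \eqref{eq:Ct} is a system of linear equations on the $m(P)$-dimensional space of skeleton motions modulo trivial ones. Its coefficients are polynomials in $t$ of degree at most two.

For $t\ne0$ put $B:=\mathrm{Id}-cc^\top$, $z:=-c/t$ and $\mu:=t^{-2}$, and define $w$ by \eqref{eq:w}. For $i\in\sigma$ we split off the components along $c$ and find
\begin{align*}
\ip{a_\sigma+tc}{u_i+tf_ic}
&=\big(\ip{a_\sigma}c+t\big)\big(\ip{u_i}c+tf_i\big)+\ip{a_\sigma}{Bu_i}\\
&=t^2\ip{a_\sigma}{p_i-z}\ip{u_i}{p_i-z}+\ip{a_\sigma}{Bu_i}
=t^2\ip{a_\sigma}{w_i}.
\end{align*}
So \eqref{eq:Ct} says that $w$ is flat. By Proposition~\ref{prop:core}, the system has rank $m(P)$ for large $t$. Hence one of its minors of size $m(P)$ is a non-zero polynomial in $t$, of degree at most $2m(P)$. If $\pi_{tc}$ is admissible and $t$ is not a root of this minor, then $P_{tc}$ is first-order rigid.

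(ii) The vertices of $T(P)$, their affine dependencies, and suitably scaled facet normals are rational functions of $T$, defined at every admissible $T$. So the flat skeleton motions of $T(P)$ form the kernel of a matrix with entries rational in $T$. By (i), this kernel attains its least possible dimension $\binom{d+1}2$ for some $T$. A minor that certifies this is a non-zero rational function, and it vanishes whenever $T(P)$ is first-order flexible.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:radial}: radial parts}\label{sec:radial}
Let $u$ be a skeleton motion with radial part $f$. If a symmetric matrix $N$ is supported on the graph and satisfies $\sum_jN_{ij}p_j=0$ for all $i$, then \eqref{eq:edge} gives
\begin{equation}\label{eq:stress}
0=\sum_{i,j}N_{ij}\ip{u_i}{p_j}=\tfrac12\sum_{i,j}N_{ij}(f_i+f_j)=f^\top N\one .
\end{equation}

Write $k_i=\ip{b_\sigma}{p_i}$ for $i\in\sigma$, and let $|s|$ be small. The point $a_\sigma+sb_\sigma$ satisfies the inequalities defining $K(\one+sk)$, with equality exactly for $i\in\sigma$. So it is a vertex whose normal cone is the cone over $\sigma$. These cones cover $\RR^d$, and therefore $K(\one+sk)$ has the same normal fan as $K$. By Theorem~\ref{thm:Iz}, we may apply \eqref{eq:stress} to $N=M(\one+sk)$. Combined with \eqref{eq:euler} for $h=\one+sk$, this gives
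\[
s\,f^\top M(\one+sk)\,k=(d-1)\,f^\top\nabla\nu(\one+sk).
\]
Both sides vanish at $s=0$. Dividing by $s$ and letting $s\to0$, we obtain $f^\top Mk=(d-1)f^\top Mk$. The claim follows because $d\ne2$. \qed

\subsection{Proof of Lemma~\ref{lem:flat}: varying the Izmestiev matrix}
It suffices to find a symmetric matrix $\dot M$, supported on the graph, with
\begin{equation}\label{eq:Mdot}
\sum_j\dot M_{ij}p_j+\sum_jM_{ij}w_j=0\qquad\text{for all }i\in V.
\end{equation}
Indeed, take the inner product with $u_i$ and sum over $i$. The terms with $\dot M$ cancel, since $\ip{u_i}{p_j}=-\ip{u_j}{p_i}$ whenever $i=j$ or $ij\in E$.

If $w$ is tangent to a smooth curve of polytopes of type $\cP$, then $\dot M$ is simply the derivative of $M$ (compare the varied balancing identities in \cite{Wi}). For $d\ge4$ we cannot assume that such a curve exists, so we construct $\dot M$ directly.

Since $w$ is flat, there are vectors $b_\sigma$ with $\ip{a_\sigma}{w_i}=\ip{b_\sigma}{p_i}$ for $i\in\sigma$. Put $p_i(s):=p_i+sw_i$ and $a_\sigma(s):=a_\sigma-sb_\sigma$. Then
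\begin{equation}\label{eq:incidence}
\ip{a_\sigma(s)}{p_i(s)}=1+O(s^2)\qquad\text{for }i\in\sigma .
\end{equation}

Triangulate the boundary complex of $K$ without new vertices. For an ordered edge $(i,j)$, orient $K_{ij}$ so that $p_i,p_j$, followed by a positive basis of its direction space, is a positive basis of $\RR^d$. As simplicial chains, $K_{ji}=-K_{ij}$, and $\sum_{j:ij\in E}K_{ij}$ is the boundary of $K_i$. Define an alternating bilinear form, which we identify with a bivector, by
\[
W_{ij}(s)(x,y):=\frac1{(d-2)!}\sum\det\big(x,\,y,\,a_{\sigma_1}(s)-a_{\sigma_0}(s),\dots,a_{\sigma_{d-2}}(s)-a_{\sigma_0}(s)\big),
\]
where the sum runs over the positively oriented simplices $[a_{\sigma_0},\dots,a_{\sigma_{d-2}}]$ of $K_{ij}$. This is the integral of a constant $(d-2)$-form over the chain $K_{ij}$ with moved vertices. By Stokes' theorem and Theorem~\ref{thm:Iz},
\begin{equation}\label{eq:W}
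W_{ji}(s)=-W_{ij}(s),\qquad\sum_{j:ij\in E}W_{ij}(s)=0,\qquad W_{ij}(0)=M_{ij}\,p_i\wedge p_j .
\end{equation}

For small $s$, each moved simplex has a normal $2$-plane that depends smoothly on $s$, and its contribution to $W_{ij}(s)$ is a bivector of this plane. By \eqref{eq:incidence}, the linearly independent vectors $p_i(s)$ and $p_j(s)$ have distance $O(s^2)$ from the plane. Consequently
\[
W_{ij}(s)=N_{ij}(s)\,p_i(s)\wedge p_j(s)+O(s^2),\quad\text{where } N_{ij}(s):=\frac{\ip{W_{ij}(s)}{p_i(s)\wedge p_j(s)}}{\|p_i(s)\wedge p_j(s)\|^2}.
\]
By \eqref{eq:W} we have $N_{ij}(s)=N_{ji}(s)$, $N_{ij}(0)=M_{ij}$, and
\[
p_i(s)\wedge\sum_{j:ij\in E}N_{ij}(s)p_j(s)=O(s^2).
\]
Choose $N_{ii}(s)$ so that $N_{ii}(s)p_i(s)$ cancels the component of the last sum along $p_i(s)$, and set all other entries to zero. Then $N(s)$ is smooth, $N(0)=M$, and $\sum_jN_{ij}(s)p_j(s)=O(s^2)$. Differentiating at $s=0$ gives \eqref{eq:Mdot} with $\dot M=N'(0)$. \qed

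\subsection{Proof of Lemma~\ref{lem:rotation}: the last coordinate}\label{sec:rotation}
Put $H:=c^\perp$, $\zeta_i:=\ip c{p_i}$ and $\beta(x,y):=\ip{Ax}y+\ip{Ay}x$. Since $u$ is tangential, \eqref{eq:edge} becomes
\begin{equation}\label{eq:beta}
\beta(p_i,p_j)+g_i\zeta_j+g_j\zeta_i=0\qquad\text{whenever $i=j$ or $ij\in E$}.
\end{equation}
For an edge $ij$ and $y=\alpha_ip_i+\alpha_jp_j$ this gives $\beta(y,y)=-2(\alpha_ig_i+\alpha_jg_j)\ip cy$. Hence
\begin{equation}\label{eq:isotropic}
\beta(y,y)=0\qquad\text{for all }y\in H\cap\lin(p_i,p_j),\ ij\in E .
\end{equation}

We claim that $\beta$ vanishes on $H\times H$. The section $Q:=P\cap H$ is a $(d-1)$-polytope whose vertices span $H$. So it suffices to show $\beta(y,H)=0$ for each vertex $y$ of $Q$.

\smallskip
\emph{Case 1: $y=p_i$ is a vertex of $P$.} Then $\zeta_i=0$. By \eqref{eq:beta}, the linear form $\beta(p_i,\cdot)+g_i\ip c\cdot$ vanishes at $p_i$ and at all its neighbors. These span $\RR^d$, so the form is zero and $\beta(p_i,H)=0$.

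\smallskip
\emph{Case 2: $y$ is an interior point of an edge of $P$ that crosses $H$.} We have $\beta(y,y)=0$ by \eqref{eq:isotropic}. Since $y$ and its neighbors in $Q$ span $H$, it remains to show $\beta(y,y')=0$ for each neighbor $y'$. By Case 1 we may assume that $y'$ is also an interior point of an edge. The segment $[y,y']$ equals $\tau\cap H$ for a $2$-face $\tau$ of $P$, and $\tau$ has a third edge $kl$ that contains neither $y$ nor $y'$. As $d\ge3$, the plane of $\tau$ misses the origin. So $\lin\tau$ has dimension three, and the planes $\lin(p_k,p_l)$ and $\lin(y,y')$ in it share a line. This line contains neither $y$ nor $y'$, because $\lin(p_k,p_l)$ meets $\tau$ only in the edge $kl$. By \eqref{eq:isotropic}, the quadratic form of $\beta$ vanishes on three distinct lines of the plane $\lin(y,y')$. Hence $\beta$ vanishes on this plane, which proves the claim.

\smallskip
It follows that $\ip{Ax}x=\ip cx\ip\psi x$ for some $\psi\in\RR^d$. Thus $S:=A-c\psi^\top$ is skew-symmetric, and $u_i-Sp_i=g_i'c$ is again a tangential skeleton motion. This means $g'_i\zeta_j+g'_j\zeta_i=0$ whenever $i=j$ or $ij\in E$. If $\zeta_i\ne0$, take $j=i$. If $\zeta_i=0$, take a neighbor $j$ with $\zeta_j\ne0$. In both cases $g_i'=0$. \qed

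\subsection{Proof of Theorem~\ref{thm:generic}}\label{sec:deduce}
Let $X=(p,n)$ be a generic Zariski convex realization of $\cP$. Choose an irreducible component $Z\ni X$ of the Zariski closure of the set of convex realizations. Some convex realization lies on none of the other components of this closure, since otherwise $Z$ would be redundant. All convex realizations close to it then lie in $Z$. By Theorem~\ref{thm:main}(i), applied after a translation and with small $t$, one of them is first-order rigid. Since $Z$ is contained in an irreducible component of $\real(\cP)$ and $X$ is generic, the space of first-order motions of $X$ has dimension at most $\binom{d+1}2$.

Let $r$ be the codimension of the span $U$ of all vectors $p_i-p_j$ and $n_\sigma$. The infinitesimal isometries of $p_i+U$, together with arbitrary velocities $\dot p_j\in U^\perp$ and $\dot n=0$, give $\binom{d-r+1}2+r|V|$ independent first-order motions. As $|V|>d$, this exceeds $\binom{d+1}2$ unless $r=0$. So $U=\RR^d$, and the trivial motions already form a space of dimension $\binom{d+1}2$. Hence $X$ is first-order rigid. \qed

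\section{Rigidity without convexity}\label{sec:nonconvex}

\subsection{Signed volumes}
Take a convex polytope of type $\cP$, orient each of its faces, and triangulate it without new vertices. In a proper realization, each $j$-face $G$ then gives a simplicial $j$-chain in $\aff G$. After orienting $\aff G$, this chain has an integer multiplicity $\chi_G(x)$ at almost every point $x$. The \emph{signed volume} of $G$ is $v_G:=\int\chi_G$. Up to sign, it is the length if $G$ is an edge, and the usual volume if the realization is convex.

The function $\chi_G$ is non-zero on a set of positive measure. This follows by induction on $j$: the facets $G'$ of $G$ span distinct hyperplanes of $\aff G$, so the jump of $\chi_G$ across $\aff G'$ is $\pm\chi_{G'}$.

\subsection{An arithmetic criterion}

\begin{theorem}\label{thm:criterion}
Let $P$ be a proper realization of $\cP$. Suppose that for every face $C$ of dimension $k$, $3\le k\le d$, the signed volumes of the $(k-2)$-faces of $C$ are linearly independent over $\QQ$. Then $P$ is rigid. If $P$ is convex, it suffices to assume this for $k=3$.
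\end{theorem}

We first pass from dihedral angles to face angles. The argument is a variant of Cauchy's count, and results of this kind are due to Stoker \cite{St} and to Cho and Kim \cite{CK}. A moving face \emph{keeps its shape} if all distances between its vertices are constant.

\begin{lemma}\label{lem:corners}
Along a continuous path of proper realizations of a $3$-polytope with constant edge lengths and constant dihedral angles, all $2$-faces keep their shape.
\end{lemma}

\begin{proof}
Consider a closed polygon in $\RR^2$ or in the unit sphere that moves continuously with constant side lengths, and whose vertices are pairwise distinct and not antipodal. We claim that either none or at least four of its oriented angles vary. If at most three vary, choose three vertices that include them. They cut the polygon into three chains that move rigidly, so their mutual distances are constant. After applying a continuous family of isometries, two of the three vertices are at rest. The third has at most two possible positions, so it is at rest as well. Then each chain has both ends fixed and cannot move. This proves the claim.

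Now form the bipartite graph that joins a vertex $i$ to a $2$-face $\tau\ni i$ if the angle of $\tau$ at $i$ varies. By the claim, each $\tau$ has degree $0$ or at least $4$. The normals of the faces around a vertex $i$ form a spherical polygon with constant side lengths, and no two of them are parallel by properness. Its angle at $n_\tau$ equals the angle of $\tau$ at $i$, up to sign and a multiple of $\pi$. So each $i$ also has degree $0$ or at least $4$. The graph is simple, bipartite and planar. If it had an edge, its non-isolated nodes would have average degree less than $4$ by Euler's formula. Hence no angle varies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $P$ is not rigid. The realizations that have the edge lengths of $P$ but are not congruent to it form a semi-algebraic set, and its closure contains a congruent copy of $P$. By the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is a path $P^t$, $0\le t<\varepsilon$, that starts at this copy, lies in the set for $t>0$, and whose coordinates are analytic algebraic functions of $t$. We shrink $\varepsilon$ so that all $P^t$ are proper. For a contradiction we show, by induction on $k\ge3$, that all faces of dimension at most $k$ keep their shape.

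Let $C$ be a $k$-face. Identify $\aff C$ with $\RR^k$ by an orthonormal frame that is analytic and algebraic in $t$. Choose a unit normal $n_A\in\RR^k$ of the same kind for each facet $A$ of $C$. The signed volumes $v_G$ of the $(k-2)$-faces $G$ of $C$ are constant. For $k=3$ they are edge lengths, and for $k>3$ this follows from the induction hypothesis.

The Hodge dual of the oriented volume multivector of $G$ is a bivector, which we write as a skew-symmetric operator $v_GJ_G$. Here $J_G$ is a quarter turn on the normal plane of $G$ and zero on its complement. The chains of the facets of $A$, with their incidence signs $[A:G]$, add up to a boundary. So
\begin{equation}\label{eq:closed}
\sum_{G\subset A}[A:G]\,v_GJ_G=0\qquad\text{for each facet $A$ of $C$}.
\end{equation}
Each $G$ lies in two facets $A,A'$ of $C$, and $[C:A][A:G]=-[C:A'][A':G]$. Define the angle $\theta_G$ by $n_{A'}=\cos\theta_G\,n_A+\sin\theta_G\,J_Gn_A$. Differentiation gives
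\[
\dot\theta_G=\ip{J_Gn_{A'}}{\dot n_{A'}}-\ip{J_Gn_A}{\dot n_A}.
\]
Apply \eqref{eq:closed} to $n_A$, take the inner product with $[C:A]\,\dot n_A$, and sum over $A$. The result is the Schl\"afli formula
\[
\sum_G\pm v_G\,\dot\theta_G=0 .
\]

The functions $\omega_G:=e^{\mathrm i\theta_G}=\ip{n_A}{n_{A'}}+\mathrm i\ip{J_Gn_A}{n_{A'}}$ are algebraic in $t$. So they are non-zero meromorphic functions on a common compact Riemann surface, on which $\sum_G\pm v_G\,d\omega_G/\omega_G=0$. Taking the residue at any point $x$ yields
\[
\sum_G\pm v_G\ord_x(\omega_G)=0 .
\]
By rational independence all these orders vanish. Thus the $\omega_G$ have no poles, and all dihedral angles of $C$ are constant.

The facets of $C$ keep their shape, by Lemma~\ref{lem:corners} if $k=3$ and by induction if $k>3$. Hold one facet at rest. An adjacent facet then has a fixed ridge and a fixed hyperplane, so by continuity it is at rest too. Hence $C$ keeps its shape, which completes the induction.

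If $P$ is convex, then for small $t$ the vertices of $P^t$ span a convex polytope of type $\cP$. The induction steps with $k>3$ can then be replaced by Cauchy's theorem: combinatorially equivalent convex $k$-polytopes, $k\ge3$, with congruent corresponding facets are congruent \cite[Sections 26 and 27]{Pak}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonconvex}}
Part (iii) is contained in Theorem~\ref{thm:criterion}. For the other parts we use the following observation.

\smallskip
\emph{Let $1\le j\le d-2$. If the $j$-faces of a proper realization are pairwise non-parallel and have non-zero signed volumes, then their signed volumes are linearly independent over $\QQ$ in almost every affine image.}

\smallskip
Indeed, a linear map $L$ multiplies $|v_G|$ by $\sqrt{D_G(g)}$, where $g=L^\top L$ and $D_G(g)$ is the determinant of the restriction of $g$ to the direction space of $G$. The determinant of a generic symmetric matrix is irreducible, so $D_G$ is an irreducible polynomial in $g$. For $G\ne G'$, take $g$ positive semidefinite with kernel a line parallel to $G$ but not to $G'$. This shows that $D_G$ and $D_{G'}$ are not proportional. Square roots of pairwise non-proportional irreducible polynomials are linearly independent. So each of the countably many non-zero integer relations is a non-trivial analytic condition on the positive definite matrix $g$, and it holds only on a null set.

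With $j=1$, the observation and Theorem~\ref{thm:criterion} prove (ii).

For (i), note that almost every projective transformation is a map $\pi_c$ followed by an affine map. For almost every $c$ no vertex is sent to infinity, and then $P_c$ is a proper realization. By Fubini's theorem and Theorem~\ref{thm:criterion}, it suffices to check that $P_c$ meets the assumptions of the observation for almost every $c$.

Two $j$-faces become parallel only if their projective hulls meet in a $(j-1)$-flat that $\pi_c$ sends to infinity. This excludes a null set of $c$. Next, $v_G(P_c)^2$ is a rational function of $c$. For small $c$, a change of variables gives
\[
v_G(P_c)=\gamma(c)\int_{\aff G}\frac{\chi_G(x)}{(1+\ip cx)^{j+1}}\,dx\qquad\text{with }\gamma(c)\ne0 .
\]
If the integral vanished for all small $c$, then its Taylor expansion would show that all moments of the compactly supported function $\chi_G$ vanish. This contradicts $\chi_G\ne0$. Hence $v_G(P_c)\ne0$ for almost every $c$. \qed

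\section{Further discussion and outlook}\label{sec:outlook}

\subsection{Spherical and hyperbolic polytopes}
The non-Euclidean setting is proposed in \cite[Section 6.4]{HSW}. For $\kappa\ne0$ put $\rho(x):=1+\kappa\|x\|^2$. The set $\{\rho>0\}$ carries the projective model of the geometry of curvature $\kappa$. Its hyperplanes are the affine ones, and the distance $\ell$ between $x$ and $y$ is given by
\[
\cos(\sqrt\kappa\,\ell)=\frac{1+\kappa\ip xy}{\sqrt{\rho(x)\rho(y)}} .
\]
A convex polytope in this model is first-order rigid if every flat map $w$ that preserves its edge lengths to first order preserves all distances between vertices to first order.

\begin{theorem}
Let $P\subset\RR^d$, $d\ge3$, be a convex polytope with $0$ in its interior. Among the $\kappa\ne0$ with $P\subset\{\rho>0\}$, there are at most $m(P)$ for which $P$ is first-order flexible in curvature $\kappa$.
\end{theorem}

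\begin{proof}
The infinitesimal Pogorelov map $w_i=u_i+\kappa\ip{u_i}{p_i}p_i$ is a bijection $u\mapsto w$, and $\ip{w_i}{p_i}=\rho(p_i)\ip{u_i}{p_i}$. Using this, the derivative of $\cos(\sqrt\kappa\,\ell_{ij})$ along $w$ is
\[
-\kappa\,\ip{p_i-p_j}{u_i-u_j}\big/\sqrt{\rho(p_i)\rho(p_j)} .
\]
So we must show that every skeleton motion $u$ for which $w$ is flat is trivial. Flatness of $w$ is a linear system on the skeleton motions modulo trivial ones, with coefficients of degree at most one in $\kappa$. It has rank $m(P)$ for large $\kappa$, by Proposition~\ref{prop:core} with $B=\mathrm{Id}$, $z=0$ and $\mu=1/\kappa$. A non-zero minor of size $m(P)$ has at most $m(P)$ roots.
\end{proof}

For $d=3$, the system for large negative $\kappa$ is polar to the infinitesimal Stoker problem for hyperbolic polyhedra, which was solved by Mazzeo and Montcouquiol \cite{MM}.

\subsection{The role of the hypotheses}
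The results fail for $d=2$, since every convex polygon with at least four vertices flexes. Projective maps cannot in general be replaced by affine maps, since all zonotopes flex \cite[Section 4.2]{HSW}. By Theorem~\ref{thm:nonconvex}(ii), a convex polytope all of whose affine images flex must have parallel edges. This links two questions from \cite[Section 4.5]{HSW}: if rigidity is invariant under affine maps, then every flexible convex polytope with $d\ge3$ has parallel edges.

Theorem~\ref{thm:nonconvex}(i) cannot be strengthened to first-order rigidity. Jessen's icosahedron is proper, simplicial and first-order flexible, and by the Darboux--Sauer correspondence so are all its projective images. Some non-degeneracy is needed as well: a generic realization of the $3$-cube inside a plane flexes, since its graph has only $12<2\cdot8-3$ edges.

\subsection{Global rigidity}
One might hope that the edge lengths of a generic convex polytope determine it among all convex realizations of its type. For $d=3$ they do not, as concluded in \cite{AWZ} from a study of the dodecahedron. Here is a small example that can be checked by hand.

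\begin{example}
Take the pyramid with base $(a,0,0)$, $(0,y,0)$, $(b,0,0)$, $(0,-y,0)$ and apex $(x,0,h)$. The two choices
\[
(a,b,y,x,h)=(8,-4,1,-10,8)\quad\text{and}\quad(3\sqrt6,-\sqrt6,\sqrt{11},-5\sqrt6,2)
\]
give non-congruent convex pyramids. Both have squared edge lengths $65,17,17,65$ on the base and $388,165,100,165$ at the apex.

Modulo trivial motions, a first-order motion moves the base by a multiple of $(\dot a,\dot b,\dot y)=(1/a,1/b,-1/y)$. For a non-zero multiple, the four equations at the apex are solvable only if $2ab=x(a+b)$. This fails in both cases, so both pyramids are first-order rigid. Quadrilateral pyramids modulo congruence form an $8$-manifold, so the eight edge lengths are local coordinates near each of the two. Hence every pyramid near the first has the same edge lengths as one near the second.
\end{example}

In higher dimensions there are additional constraints, because $3$-faces must agree on the shapes of their common $2$-faces. We were not able to decide whether they are enough.

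\begin{question}
Let $P$ be a convex polytope of dimension $d\ge4$. Is a generic projective image of $P$ determined by its edge lengths, up to congruence, among all convex realizations of its combinatorial type?
\end{question}

\end{document}
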